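\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Sharp Stability Criteria for Open-Loop Position Control of Waves in Neural Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fronts and bumps in neural field equations encode information in their position, which makes this position a natural object of control. Ziepke, Martens, and Engel showed that an input proportional to the translational mode, the Goldstone control, moves such a wave along any protocol without deforming it. They examined the stability of this motion through a reduced equation and simulations.

Here we prove necessary and sufficient conditions for exponential stability in the full nonlinear equation, for Heaviside and smooth firing rates and for classes of kernels that contain their examples. A front of natural velocity $c$ driven at velocity $v$ is stable if and only if $|v|>|c|$. A stable radial bump in any dimension, driven along any path of bounded speed, is stable if and only if it never comes arbitrarily close to rest for arbitrarily long times. Both criteria correct predictions of the reduced equation. Finally, we give a modified open-loop control that preserves the wave profile exactly and is stable for every protocol, and we find the sharp range of its parameter.
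\end{abstract}

\section{Introduction}
Neural field equations describe the activity of a large network of neurons as a function of position and time \cite{Amari}. Their fronts and localized bumps model propagating activity, remembered locations, and heading direction \cite{EM,Zhang}. One would therefore like to move these patterns along a prescribed path, preferably by an open-loop control that needs no observation of the state.

L\"ober and Engel \cite{LE} proposed such a control for reaction-diffusion systems. It is proportional to the translational, or Goldstone, mode of the wave. Ziepke, Martens, and Engel \cite{ZME} carried it over to one-dimensional neural fields with Heaviside firing rate. They showed that the undeformed wave following any protocol solves the controlled equation exactly.

An open-loop scheme is useful only if this solution attracts its neighbors. That question has been studied on a reduced equation for the position offset \cite{Lober,ZME}, and numerically for planar reaction-diffusion spots \cite{Martens}. In \cite{ZME} the reduced equation predicts that zero offset is unstable for every decelerated front and that a controlled bump is never stable, although the simulations there show locking of fast bumps. Related work on neural fields treats waves locked to a stimulus of constant speed \cite{EJR,FB}, steering between given states in finite time \cite{TC,TPC}, and stabilization of an equilibrium \cite{BR}. To our knowledge, no stability criterion has been proved for Goldstone control of the full field equation.

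We prove such criteria for fronts (Theorem~\ref{thm:front}) and for bumps in any dimension (Theorem~\ref{thm:bump}). They show that for some protocols, including holding a wave at rest, no additive open-loop input makes the undeformed wave exponentially stable. Theorem~\ref{thm:all} removes this obstruction by combining an input with a reduced synaptic gain. The resulting scheme is exact and stable for all protocols, with constants independent of the protocol.

Three ideas come from earlier work. We symmetrize the linearized equation with the square root of the kernel, as in the gradient formulation of Kuehn and T\"olle \cite{KT}. For fronts we adapt the functional of Donsker and Varadhan \cite{DV}, which underlies Liu and Lou's proof that principal eigenvalues of elliptic operators are monotone in the strength of an incompressible drift \cite{LL,Mazari}. For bumps the mechanism is persistent excitation, known from adaptive control \cite{Anderson,MN}.

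Section~\ref{sec:waves} specifies the model and its waves. Section~\ref{sec:control} formulates the control problem and reduces it to a linear one. Section~\ref{sec:results} contains the three theorems and applies them to the examples of \cite{ZME}. We conclude in Section~\ref{sec:conclusion}. The nonlinear estimates are in Appendix~\ref{sec:app}.

\section{Fronts and Bumps in the Neural Field Equation}\label{sec:waves}
We consider the scalar equation
\begin{equation}\label{eq:nf}
\partial_tu=-u+\omega*f(u),\qquad x\in\R^d .
\end{equation}
The kernel $\omega$ is radial (even if $d=1$), integrable, bounded, and Lipschitz. We assume $\hat\omega(k)=\int\omega(x)e^{-ik\cdot x}\dd x\ge0$. Then $\hat\omega$ is integrable, so
\[
\omega=w*w,\qquad \hat w=\hat\omega^{1/2},
\]
with a real radial $w\in L^2$. We treat two kinds of firing rate, each with its own space $X$ of perturbations.
\begin{itemize}
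\item \emph{Smooth case:} $f\in C^2$ is nondecreasing, $f,f',f''$ are bounded, and $X=L^2(\R^d)$.
\item \emph{Heaviside case:} $f(u)=\Theta(u-\theta)$, and $X$ is the space of bounded Borel functions with the supremum norm.
\end{itemize}
We write $\|\cdot\|$ for the norm of $X$, and $\|\cdot\|_2$ for the norm and operator norm of $L^2$. Translations are denoted by $\T_hq=q(\cdot-h)$. Unless stated otherwise, constants $C$ depend only on $\omega$, $f$, and the wave. The symbol $\asymp$ means equality up to such factors.

A \emph{wave} of velocity $c$ is a bounded nonconstant $U\in C^1$ with $\nabla U\in L^2$ and
\begin{equation}\label{eq:wave}
U-c\cdot\nabla U=\omega*f(U).
\end{equation}
Equivalently, $U=R_c(\omega*f(U))$, where $R_cq=\int_0^\infty e^{-\tau}q(\cdot+c\tau)\dd\tau$. In the Heaviside case we require that $U$ stays away from $\theta$ at infinity and that $\nabla U\ne0$ on $\{U=\theta\}$.

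Let $\mu$ be the measure $f'(U)\dd x$. In the Heaviside case this means surface measure on $\{U=\theta\}$ divided by $|\nabla U|$. Define bounded operators $W:L^2\to X$ and $V:X\to L^2$, and their products, by
\[
Wz=w*z,\qquad Vq=w*(q\mu),\qquad K=WV,\qquad S=VW .
\]
Thus $Kq=\omega*(q\mu)$ is the linearized synaptic input. The operator $S$ is self-adjoint and nonnegative, since $\langle Sz,y\rangle=\int Wz\,Wy\dd\mu$. Differentiating the wave equation gives
\begin{equation}\label{eq:mode}
\nabla U=R_cK\nabla U .
\end{equation}
In the Heaviside case this shows that $\nabla U$ is bounded and Lipschitz.

\paragraph{Fronts.} A \emph{front} is a wave with $d=1$ and $U'<0$, for a kernel with $\int\omega=1$ and $w>0$. In the smooth case we assume bistability, $f'(U(\pm\infty))<1$; see \cite{EM} for existence. In the Heaviside case we set $U(0)=\theta$.

The condition $w>0$ holds for Gaussian and Cauchy kernels. It also holds for the kernel $\frac12e^{-|x|}$ of \cite{ZME}, for which $\pi w$ is the modified Bessel function $K_0(|x|)$.

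\paragraph{Bumps.} A \emph{bump} is a radial wave with $c=0$. By \eqref{eq:mode}, $S$ fixes the functions $V\partial_jU$. Let $P$ be the orthogonal projection onto their span, and let $Q=1-P$. We assume that for some $\gamma>0$
\begin{equation}\label{eq:gap}
\gamma Q\le1-S\le Q .
\end{equation}
The upper bound is automatic. Since $S$ and $K$ have the same nonzero spectrum, the lower bound is the usual linear stability of the uncontrolled bump modulo translations.

The bump kernel of \cite{ZME} is admissible:
\begin{equation}\label{eq:hat}
\omega(x)=e^{-1.8|x|}-\tfrac12e^{-|x|},\qquad
\hat\omega(k)=\frac{0.36+2.6k^2}{(3.24+k^2)(1+k^2)}>0 .
\end{equation}
For a Heaviside bump of width $a$, the nonzero eigenvalues of $S$ are $1$ and $(\omega(0)+\omega(a))/(\omega(0)-\omega(a))$. Hence \eqref{eq:gap} is Amari's condition $\omega(a)<0$, which holds on the broad branch.

\section{Position Control and Its Stability}\label{sec:control}
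A \emph{protocol} is a locally Lipschitz path $\phi:[0,\infty)\to\R^d$, and its \emph{target} is $U(x-\phi(t))$. By \eqref{eq:wave}, exactly one additive input makes the target a solution of \eqref{eq:nf}. It is the Goldstone control of \cite{LE,ZME},
\begin{equation}\label{eq:gold}
I(x,t)=(c-\dot\phi(t))\cdot\nabla U(x-\phi(t)).
\end{equation}
Suppose that this input is applied with an error $b(x,t)$. The deviation $p=u-\T_{\phi(t)}U$ then obeys
\begin{equation}\label{eq:error}
\partial_tp=-p+N_t(p)+b,\qquad N(p)=\omega*[f(U+p)-f(U)].
\end{equation}
A subscript $t$ on an operator means conjugation by the shift, so that $N_t=\T_{\phi(t)}N\T_{-\phi(t)}$. Solutions are understood in time-integrated form.

We call the control \emph{stable} if there are $\delta,M,\eta>0$ with the following property. For every $s\ge0$, every solution with $\|p(s)\|+\sup\|b\|\le\delta$ satisfies
\begin{equation}\label{eq:stable}
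\|p(t)\|\le M\bigl(e^{-\eta(t-s)}\|p(s)\|+\sup\|b\|\bigr),\qquad t\ge s .
\end{equation}
So errors of both position and shape must decay. This asks for more than the bounded offset required in \cite{Lober,ZME}.

Let $\Phi(t,s)$ be the propagator of $\dot q=(K_t-1)q$ on $X$, and $\Psi(t,s)$ that of
\begin{equation}\label{eq:lin}
\dot z=(S_t-1)z
\end{equation}
on $L^2$. Variation of constants gives
\begin{equation}\label{eq:transfer}
\begin{aligned}
\Phi(t,s)&=e^{-(t-s)}+\int_s^te^{-(\tau-s)}\,W\Psi(t,\tau)V_\tau\dd\tau,\\
\Psi(t,s)&=e^{-(t-s)}+\int_s^te^{-(t-\tau)}\,V_\tau\Phi(\tau,s)W\dd\tau .
\end{aligned}
\end{equation}
An exponential bound with exponent greater than $-1$ therefore passes from either propagator to the other.

The map $h\mapsto\T_hS\T_{-h}$ is norm continuous. This follows from uniform continuity of $f'(U)$ in the smooth case, and from $w\in L^2$ in the Heaviside case. Hence $\Psi(t,s)$ depends continuously on $\phi|_{[s,t]}$ in the supremum norm.

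\begin{proposition}\label{prop}
The control is stable if and only if there are $M_0$ and $\eta_0\in(0,\frac12]$ such that $\|\Psi(t,s)\|_2\le M_0e^{-\eta_0(t-s)}$ for all $t\ge s\ge0$. In that case
\[
\|p(t)\|\le C\bigl(e^{-\eta_0(t-s)/2}\|p(s)\|+\eta_0^{-1}\sup\|b\|\bigr)
\]
whenever $\|p(s)\|\le\eta_0/C$ and $\sup\|b\|\le\eta_0^2/C$. The constant $C$ depends on the protocol only through $M_0$.
\end{proposition}

The proof, which has to allow for the discontinuous firing rate, is in Appendix~\ref{sec:app}.

\section{Position Control of Fronts and Bumps}\label{sec:results}

\subsection{Control of Fronts by Additive Inputs}

\begin{theorem}\label{thm:front}
Let $U$ be a front of velocity $c$ under the control \eqref{eq:gold}.
\begin{enumerate}
\item[(a)] For $\phi(t)=vt$, the control is stable if and only if $|v|>|c|$. If $|v|<|c|$, the target is not even Lyapunov stable.
\item[(b)] The control is not stable for any protocol with $|\dot\phi|\le|c|$.
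\item[(c)] Given $|c|<v_0<v_1$, there is $\epsilon>0$ such that the control is stable whenever $v_0\le|\dot\phi|\le v_1$ and $|\ddot\phi|\le\epsilon$.
\item[(d)] In the Heaviside case with $\omega$ nonincreasing in $|x|$, the control is stable whenever $\inf\dot\phi>|c|$ or $\sup\dot\phi<-|c|$.
\end{enumerate}
\end{theorem}

In the frame $\xi=x-\phi(t)$, equation \eqref{eq:lin} becomes
\[
\dot z=L_{\dot\phi(t)}z,\qquad L_v=v\partial_\xi-1+S .
\]
The operator $S$ has the symmetric kernel $S(x,y)=\int w(x-\xi)w(y-\xi)\dd\mu(\xi)>0$. So $L_v$ generates a positive semigroup, and $L_v^*=L_{-v}$. Let $\lambda(v)=\lambda(-v)$ be its growth bound.

We can write $S=S^0+S^1$ with $\|S^0\|_2<1$ and $S^1$ compact. In the Heaviside case $S$ has rank one. In the smooth case, split $f'(U)$ into its parts outside and inside a large interval, and use bistability and $\hat\omega\le1$. Compact perturbations preserve the essential growth bound, so that of $L_v$ is negative.

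We now use a standard fact \cite[Sections IV.2 and VI.1]{EN}. If the growth bound of a positive $C_0$-semigroup on $L^2$ exceeds its essential growth bound, then it is a pole of the resolvent of the generator, and hence an eigenvalue with a nonnegative eigenfunction. Thus, whenever $\lambda=\lambda(v)\ge0$, there are $\psi,\chi\ge0$ with
\begin{equation}\label{eq:eig}
L_v\psi=\lambda\psi,\qquad L_{-v}\chi=\lambda\chi,\qquad\int\psi\chi=1 .
\end{equation}
The normalization is possible because $\psi=\int_0^\infty e^{-(1+\lambda)\tau}(S\psi)(\cdot+v\tau)\dd\tau>0$, and likewise $\chi>0$. If $v\neq0$, both functions lie in $H^1$ and are positive everywhere.

The next lemma says that slowing down increases growth.

\begin{lemma}\label{lem:slow}
Let $v>0$ and $\lambda=\lambda(v)\ge0$. There are $\kappa,c_0>0$ such that every protocol with $|\dot\phi|\le v$ satisfies
\[
\|\Psi(t,s)\|_2\ge c_0\exp\int_s^t\bigl[\lambda+\kappa(v-|\dot\phi(\tau)|)\bigr]\dd\tau .
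\]
\end{lemma}

\begin{proof}
\emph{Step 1: an inequality for $L_v$.} Put $\zeta=\psi+\chi$ and $F(r)=r-1-\log r\ge0$. Let $z\in H^1$ satisfy $z\ge\epsilon\zeta$ for some $\epsilon>0$. We claim that
\begin{equation}\label{eq:DV}
\int\frac{\psi\chi}{z}L_vz\ge\lambda+J_+,\qquad
J_+=\iint S(x,y)\chi(x)\psi(y)\,F\Bigl(\frac{z(y)\psi(x)}{z(x)\psi(y)}\Bigr)\dd x\dd y .
\end{equation}
Let $g_n$ be the concave $C^1$ function that equals $\log$ on $(0,n]$ and is affine on $[n,\infty)$. Put $r=z/\psi\ge\epsilon$. The functions $g_n'(r)$ and $g_n(r)-rg_n'(r)$ are bounded. Hence $z_n=\psi g_n(r)$ lies in $H^1$, with
\[
z_n'=g_n'(r)z'+(g_n(r)-rg_n'(r))\psi' .
\]
Using $(L_v-\lambda)\psi=0$, we obtain
\[
(L_v-\lambda)z_n(x)=g_n'(r(x))(L_v-\lambda)z(x)-\int S(x,y)\psi(y)B_n(x,y)\dd y ,
\]
where
\[
B_n(x,y)=g_n(r(x))+g_n'(r(x))\,(r(y)-r(x))-g_n(r(y))\ge0 .
\]
Pair this identity with $\chi$. The left side gives zero by \eqref{eq:eig}. As $n\to\infty$, we have $g_n'(r)\to1/r$ boundedly and $B_n\to F(r(y)/r(x))$. Dominated convergence and Fatou's lemma give \eqref{eq:DV}.

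\emph{Step 2: interpolation between $v$ and $-v$.} Exchanging $\psi$ and $\chi$ gives $\int(\psi\chi/z)L_{-v}z\ge\lambda+J_-$, with the same weight $\psi\chi/z$. Moreover $J_++J_-\ge m_0:=\iint S\,m$, where
\[
m(x,y)=\inf_{R>0}\Bigl[\chi(x)\psi(y)F\Bigl(R\frac{\psi(x)}{\psi(y)}\Bigr)+\psi(x)\chi(y)F\Bigl(R\frac{\chi(x)}{\chi(y)}\Bigr)\Bigr]
\]
does not depend on $z$. The function $F$ vanishes only at $1$ and tends to infinity at $0$ and $\infty$. So $m(x,y)>0$ unless $\chi/\psi$ takes the same value at $x$ and $y$.

If $\chi/\psi$ were constant, \eqref{eq:eig} would give $\psi'=0$, which is impossible. Thus $m_0>0$. For $|v'|\le v$ we have $L_{v'}=\frac{v+v'}{2v}L_v+\frac{v-v'}{2v}L_{-v}$. Therefore
\begin{equation}\label{eq:key}
\int\frac{\psi\chi}{z}L_{v'}z\ge\lambda+\kappa(v-|v'|),\qquad\kappa=\frac{m_0}{2v}.
\end{equation}

\emph{Step 3: integration in time.} By continuity of $\Psi$ in $\phi$, we may assume that $\dot\phi$ is a step function with nonzero values. Let $z$ solve $\dot z=L_{\dot\phi}z$ with $z(s)=\zeta$. Then $z$ is positive, lies in $H^1$, and is piecewise $C^1$ as a curve in $L^2$. Put $z_\epsilon=z+\epsilon\zeta$ and $E_\epsilon=\int\psi\chi\log(z_\epsilon/\zeta)$. Then
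\[
\dot E_\epsilon=\int\frac{\psi\chi}{z_\epsilon}L_{\dot\phi}z_\epsilon-\int\frac{\epsilon\psi\chi}{z_\epsilon}L_{\dot\phi}\zeta .
\]
The first term is bounded below by \eqref{eq:key}. The time integral of the second tends to zero with $\epsilon$, because $\epsilon\psi\chi/z_\epsilon$ is at most $\psi$ and tends to zero pointwise. Finally, $E_\epsilon(s)\ge0$, and Jensen's inequality gives $E_\epsilon(t)\le\log(\epsilon+\|\psi\|_2\|z(t)\|_2)$. The lemma follows with $c_0=1/(\|\psi\|_2\|\zeta\|_2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:front}]
We first show that $\lambda(c)=0$. The function $z_0=R_cV(-U')$ is positive, and $Wz_0=-U'$ by \eqref{eq:mode}. Hence $Sz_0=(1-c\partial_\xi)z_0$, that is, $L_cz_0=0$. So $\lambda(c)\ge0$. Pairing with the function $\chi$ of \eqref{eq:eig} gives $\lambda(c)\langle\chi,z_0\rangle=0$, and thus $\lambda(c)=0$.

(b) For $c\ne0$, Lemma~\ref{lem:slow} with $v=|c|$ shows that $\Psi$ does not decay. For $c=0$ this follows from $\lambda(0)=0$. Now apply Proposition~\ref{prop}.

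(a) Suppose that $|v|>|c|$ and $\lambda(v)\ge0$. The lemma at speed $|v|$, applied to $\phi=ct$, gives $\lambda(c)>0$, a contradiction. So $\lambda(v)<0$ and the control is stable. For $|v|\le|c|$ it is not, by (b). For $|v|<|c|$, the lemma at speed $|c|$ gives $\lambda(v)\ge\kappa(|c|-|v|)>0$. Appendix~\ref{sec:app} deduces Lyapunov instability from this.

(c) For each $v$ with $v_0\le|v|\le v_1$, choose $T_v$ with $\|e^{T_vL_v}\|_2\le\frac14$. By continuity there is $\eta_v>0$ such that $\|\Psi(s+T_v,s)\|_2\le\frac12$ whenever $|\dot\phi-v|\le2\eta_v$ on $[s,s+T_v]$. Cover the allowed velocities by finitely many intervals $(v-\eta_v,v+\eta_v)$, and let $\epsilon$ be the least of the corresponding numbers $\eta_v/T_v$. Every time $s$ then starts a window of bounded length over which norms halve.

(d) Here $K_tq=\omega(\cdot-\phi(t))\,q(\phi(t))/|U'(0)|$, and \eqref{eq:mode} gives $|U'(0)|=\int_0^\infty e^{-\tau}\omega(c\tau)\dd\tau$. If $\dot q=(K_t-1)q$, then $y(t)=q(\phi(t),t)$ solves
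\begin{equation}\label{eq:volterra}
y(t)=e^{-(t-s)}q(\phi(t),s)+\frac1{|U'(0)|}\int_s^te^{-(t-\tau)}\omega(\phi(t)-\phi(\tau))\,y(\tau)\dd\tau .
\end{equation}
By assumption $|\phi(t)-\phi(\tau)|\ge v_0(t-\tau)$ for some $v_0>|c|$. Since $\omega$ is nonincreasing in $|x|$ and not constant, $\int_0^\infty e^{-(1-\eta)\tau}\omega(v_0\tau)\dd\tau<|U'(0)|$ for small $\eta>0$. So $e^{\eta(t-s)}|y(t)|$ is bounded by a fixed multiple of $\|q(s)\|$. Hence $\Phi$ decays exponentially, and so does $\Psi$.
\end{proof}

\paragraph{Exponential coupling.} For the Heaviside front of \cite{ZME}, the characteristic equation of \eqref{eq:volterra} gives the growth rate $c-|v|$, as long as this exceeds $-1$. Their reduced equation gives $c-v$. The two agree for $v\ge0$ but have opposite signs for $v<-c$. With their value $c=\frac14$, the control fails to be stable exactly for $-\frac12\le v-c\le0$. This is consistent with the offsets they report for small negative velocity changes. Our theorem does not exclude locking at a nonzero offset inside this window.

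\subsection{Control of Bumps by Additive Inputs}
For a bump, define
\[
\rho(h)=1-\frac{\int\nabla U(x)\cdot\nabla U(x-h)\dd\mu(x)}{\int|\nabla U|^2\dd\mu}.
\]
Put $\rho_{\sigma,\tau}=\rho(\phi(\tau)-\phi(\sigma))$, and measure the motion of a protocol by
\[
D(s,t)=\iint_{s\le\sigma\le\tau\le t,\ \tau-\sigma\le1}\rho_{\sigma,\tau}\dd\sigma\dd\tau .
\]

\begin{theorem}\label{thm:bump}
Let $U$ be a bump in $\R^d$ satisfying \eqref{eq:gap}. For all protocols and all $t\ge s+1$,
\begin{equation}\label{eq:two}
1-C\,D(s,t)\le\|\Psi(t,s)\|_2\le e^{-D(s,t)/C}.
\end{equation}
The control \eqref{eq:gold} is stable if and only if $\inf_{s\ge0}D(s,s+T)>0$ for some $T\ge1$. If $\dot\phi$ is bounded, this is equivalent to
\begin{equation}\label{eq:diam}
\inf_{s\ge0}\operatorname{diam}\phi([s,s+T])>0\quad\text{for some }T .
\end{equation}
\end{theorem}

At each instant, \eqref{eq:lin} damps everything except the current translational modes. These modes move with the bump, and $\rho$ measures how far they turn.

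\begin{lemma}\label{lem:angle}
The normalized functions $n_j=V\partial_jU/\|V\partial_jU\|_2$ are orthonormal. The matrix $G_{ij}(h)=\langle n_i,\T_hn_j\rangle$ is symmetric, and
\begin{equation}\label{eq:rho}
d\,\rho(h)=\operatorname{tr}(1-G(h))=\tfrac12\sum_j\|\T_hn_j-n_j\|_2^2,\qquad 1-\|G(h)\|_2\ge\rho(h)/C .
\end{equation}
The function $\rho$ is continuous, positive for $h\ne0$, and tends to $1$ at infinity.
\end{lemma}

\begin{proof}
Since $WV\partial_jU=\partial_jU$, we have $\langle V\partial_iU,\T_hV\partial_jU\rangle=\int\partial_iU\,\T_h\partial_jU\dd\mu$. Together with radial symmetry, this gives orthonormality and the two identities. Radial symmetry and Plancherel's theorem also give
\[
G_{ij}(h)=\int\cos(k\cdot h)\,k_ik_j\,\nu(|k|)\dd k ,
\]
where $\nu\ge0$ and $|k|^2\nu$ is integrable. So $G$ is continuous, $\|G(h)\|_2<1$ for $h\ne0$, and $G(h)\to0$ at infinity. This proves everything except the inequality for small $h$.

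For small $h$, the number $1-\|G(h)\|_2$ is the least eigenvalue of $1-G(h)$. If $d=1$, it equals $\rho(h)$. If $d\ge2$, consider the average of $(1-\cos(r\,\sigma\cdot e'))(\sigma\cdot e)^2$ over unit vectors $\sigma$. It is positive for $r>0$, of order $r^2$ as $r\to0$, and tends to $1/d$ as $r\to\infty$, uniformly in the unit vectors $e,e'$. Hence it is comparable to $\min(1,r^2)$. All eigenvalues of $1-G(h)$ are therefore comparable to each other, and so to the trace.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bump}]
Put $A_t=1-S_t$, so that $\gamma Q_t\le A_t\le Q_t$.

\emph{Upper bound.} Let $z\ne0$ solve \eqref{eq:lin}, and put $\alpha=\langle A_tz,z\rangle/\|z\|_2^2\in[0,1]$. Then
\[
\frac{\mathrm d}{\mathrm dt}\log\|z\|_2=-\alpha,\qquad\|\dot z\|_2^2\le\alpha\|z\|_2^2,\qquad\gamma\|Q_tz\|_2^2\le\alpha\|z\|_2^2 .
\]
Any two orthogonal projections satisfy $\|P_\sigma+P_\tau\|_2\le1+\|P_\sigma P_\tau\|_2$. Here $\|P_\sigma P_\tau\|_2=\|G(\phi(\tau)-\phi(\sigma))\|_2$. So \eqref{eq:rho} gives $Q_\sigma+Q_\tau\ge\rho_{\sigma,\tau}/C$. For $0\le\tau-\sigma\le1$ it follows that
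\[
C^{-1}\rho_{\sigma,\tau}\|z(\tau)\|_2^2\le\|Q_\tau z(\tau)\|_2^2+2\|Q_\sigma z(\sigma)\|_2^2+2\int_\sigma^\tau\|\dot z\|_2^2 .
\]
On $[\sigma,\tau]$ we have $\|z\|_2\le e\|z(\tau)\|_2$. Hence $\rho_{\sigma,\tau}\le C\bigl(\alpha(\tau)+\alpha(\sigma)+\int_\sigma^\tau\alpha\bigr)$. Integration yields
\[
D(s,t)\le C\int_s^t\alpha=C\log\frac{\|z(s)\|_2}{\|z(t)\|_2}.
\]

\emph{Lower bound.} Write $D=D(s,t)$ and $n(\tau)=\T_{\phi(\tau)}n_1$. Define $y(\tau)=\int_{\tau-1}^\tau n$ for $\tau\ge s+1$, and $y(\tau)=y(s+1)$ for $s\le\tau\le s+1$. Then $\|y\|_2\le1$. By \eqref{eq:rho} and $1-G\ge0$,
\[
\|n(\tau)-n(\sigma)\|_2^2\le2d\,\rho_{\sigma,\tau},\qquad\|P_\tau(n(\tau)-n(\sigma))\|_2\le d\,\rho_{\sigma,\tau}.
\]
Equation \eqref{eq:rho} also gives $\rho_{\tau-1,\tau}\le2\rho_{\tau-1,\sigma}+2\rho_{\sigma,\tau}$. Averaging over $\sigma\in[\tau-1,\tau]$ shows that $\int_{s+1}^t\rho_{\tau-1,\tau}\dd\tau\le4D$.

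Now $\|Q_\tau y\|_2\le\|y-n\|_2$, and $\dot y=n(\tau)-n(\tau-1)$ for $\tau>s+1$. Also $1-\|y(s)\|_2^2=\frac12\iint_{[s,s+1]^2}\|n(\sigma)-n(\tau)\|_2^2$. Combining these facts,
\begin{equation}\label{eq:y}
1-\|y(s)\|_2^2+\int_s^t\bigl(\|Q_\tau y\|_2^2+\|\dot y\|_2^2+\|P_\tau\dot y\|_2\bigr)\dd\tau\le CD .
\end{equation}
Let $z(\tau)=\Psi(\tau,s)y(s)$ and $E=1-\|z(t)\|_2\ge0$. The energy identity gives $\gamma\int_s^t\|Q_\tau z\|_2^2\le\frac12(1-\|z(t)\|_2^2)\le E$. Furthermore,
\[
\frac{\mathrm d}{\mathrm d\tau}\langle z,y\rangle=-\langle A_\tau Q_\tau z,Q_\tau y\rangle+\langle Q_\tau z,\dot y\rangle+\langle z,P_\tau\dot y\rangle .
\]
By \eqref{eq:y} and the Cauchy--Schwarz inequality,
\[
1-E\ge\langle z(t),y(t)\rangle\ge1-CD-C\sqrt{DE}.
\]
Hence $E\le CD$ with a larger constant. Since $\|\Psi(t,s)\|_2\ge1-E$, this proves \eqref{eq:two}.

\emph{Criteria.} As $\Psi$ is a contraction, it decays exponentially if and only if $\sup_s\|\Psi(s+T,s)\|_2<1$ for some $T\ge1$. By \eqref{eq:two} and Proposition~\ref{prop}, this is the stated condition on $D$.

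That condition implies \eqref{eq:diam}, because $\rho$ is continuous and $\rho(0)=0$. Conversely, let $\dot\phi$ be bounded and $D(s_n,s_n+T)\to0$. A subsequence of $\phi(s_n+\cdot)-\phi(s_n)$ converges uniformly on $[0,T]$. The limit has $D=0$ and is therefore constant. So the diameters tend to zero along this subsequence.
\end{proof}

\paragraph{Constant velocity.} For $\phi=vt$, put $\bar\rho=\int_0^1\rho(rv)\dd r$. Then $(t-s-1)\bar\rho\le D(s,t)\le(t-s)\bar\rho$. The control is thus stable for every $v\ne0$. By Proposition~\ref{prop}, it tolerates initial errors up to $\bar\rho/C$ and input errors up to $\bar\rho^{\,2}/C$. For small $v$, the time at which $\|\Psi\|_2$ falls to $\frac12$ is of exact order $1/\bar\rho$.

In the smooth case with $\nabla\omega\in L^1$, the gradient of $U$ is bounded and \eqref{eq:mode} gives $n_j\in H^1$. Then $\bar\rho\asymp\min(1,|v|^2)$.

\paragraph{Mexican-hat coupling.} For the Heaviside bump with kernel \eqref{eq:hat},
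\[
\rho(h)=1-\frac{2\omega(h)-\omega(a+h)-\omega(a-h)}{2(\omega(0)-\omega(a))},\qquad\bar\rho\asymp\min(1,|v|).
\]
In our notation, the reduced equation of \cite{ZME} for the offset $h$ is $\dot h=-v\rho(h)$. Since $\rho\ge0$, it predicts escape on one side of $h=0$. Theorem~\ref{thm:bump} shows that in the full equation all sufficiently small offsets decay, on both sides.

The theorem accounts for the locking of fast bumps observed in \cite{ZME}. The failure reported there at low speed is not an instability of the target. It may reflect a small tolerance to errors, since our guarantee for input errors is only of order $v^2$. We have not tested this explanation.

\paragraph{Protocols with pauses.} Let $\dot\phi$ be bounded and $\epsilon>0$. Add $\epsilon\sin\Omega t$ to one coordinate of $\phi$, with $\Omega>2\pi\sup|\dot\phi|/\epsilon$. Over each period the new path has diameter at least $\epsilon$. So every protocol of bounded speed lies within $\epsilon$ of one for which the Goldstone control is stable.

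\subsection{Control by Modulation of Coupling or Threshold}
Additive inputs alone cannot cure the failures in Theorems~\ref{thm:front} and~\ref{thm:bump}, because \eqref{eq:gold} is the only input that reproduces the target. It is well known that a stimulus can pin a bump \cite{KE}, but in general it also deforms it. We cancel this deformation by lowering the synaptic gain. For $0<\beta\le1$, consider
\begin{equation}\label{eq:new}
\begin{aligned}
\partial_tu&=-u+\beta\,\omega*f(u)+I_\beta+b,\\
I_\beta(x,t)&=\bigl[(1-\beta)U+(\beta c-\dot\phi(t))\cdot\nabla U\bigr](x-\phi(t)).
\end{aligned}
\end{equation}
The case $\beta=1$ is the Goldstone control. As before, the input is computed from $U$ and $c$ alone. Define
\[
\Lambda=\|S\|_2,\qquad\Lambda_*=\sup_{p\ne0}\|N(p)\|/\|p\| .
\]
The number $\Lambda_*$ is finite. In the smooth case this holds because $f$ is Lipschitz. In the Heaviside case it follows from \eqref{eq:A2} below and $\|N(p)\|\le\int|\omega|$.

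\begin{theorem}\label{thm:all}
Let $U$ be a front or a bump.
\begin{enumerate}
\item[(a)] For every protocol, $U(x-\phi(t))$ solves \eqref{eq:new} with $b=0$.
\item[(b)] The control \eqref{eq:new} is stable for every protocol if and only if $\beta\Lambda<1$. In that case $\delta,M,\eta$ in \eqref{eq:stable} can be chosen independently of the protocol.
\item[(c)] If $\eta=1-\beta\Lambda_*>0$, then for every protocol and for errors of any size,
\[
\|p(t)\|\le e^{-\eta(t-s)}\|p(s)\|+\eta^{-1}\sup\|b\| .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows by inserting \eqref{eq:wave}. The deviation then satisfies
\begin{equation}\label{eq:beta}
\partial_tp=-p+\beta N_t(p)+b .
\end{equation}
The proof of Proposition~\ref{prop} applies with $\beta N$ and $\beta V$ in place of $N$ and $V$. The linear equation becomes $\dot z=(\beta S_t-1)z$. Since $\|S_t\|_2=\Lambda$ for all $t$, the energy estimate bounds its propagator by $e^{(\beta\Lambda-1)(t-s)}$. For constant $\phi$ this bound is an equality, because $S$ is self-adjoint and nonnegative. This proves (b). Part (c) follows from \eqref{eq:beta} and Gronwall's inequality.
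\end{proof}

For a bump satisfying \eqref{eq:gap} we have $\Lambda=1$, so an arbitrarily small reduction of gain suffices. For a Heaviside front, $\Lambda=\omega(0)/|U'(0)|$. In the example of \cite{ZME} the sharp condition is $\beta<2\theta=0.8$.

\paragraph{Realizations with unchanged coupling.} In the Heaviside case there are three ways to obtain \eqref{eq:beta} without modifying $\omega$. Each merely rescales the input error by $\beta$.
\begin{enumerate}
\item \emph{Threshold and input.} Apply \eqref{eq:gold}, and replace $\theta$ by $\theta+\theta_1$ with $\theta_1=(1-\beta^{-1})(\T_{\phi(t)}U-\theta)$. The firing rate becomes $f(\T_{\phi(t)}U+\beta p)$, so $\beta p$ solves \eqref{eq:beta}. The profile is preserved exactly.
\item \emph{Input alone.} Apply $\tilde I=\beta^{-1}(I_\beta-(1-\beta)\theta)$ to \eqref{eq:nf}. Then $\theta+\beta(u-\theta)$ has the same firing rate as $u$ and solves \eqref{eq:new}.
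\item \emph{Threshold alone.} Let $\theta_1$ solve $(1+\partial_t)\theta_1=-\tilde I$. Then $u-\theta_1$ solves the equation of the previous item.
\end{enumerate}
In the last two schemes the profile of $u$ changes. The attracting solution nevertheless has exactly the firing pattern $f(U(x-\phi(t)))$, for every protocol. By comparison, the threshold control of \cite{ZME} gives the desired velocity to first order in its amplitude.

\section{Conclusion}\label{sec:conclusion}
We have given criteria for the exact solution produced by Goldstone control to attract nearby states of the full neural field. A front driven at constant speed must move faster than it would on its own, in either direction. A bump must keep moving, and \eqref{eq:two} quantifies the resulting damping from both sides. A reduced gain or a threshold modulation makes exact open-loop tracking stable for all protocols, and globally so if the modification is strong enough.

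Our arguments use $\hat\omega\ge0$, and for fronts also $w>0$. We have not classified front protocols whose speed crosses $|c|$, nor rapidly accelerating ones for smooth firing rates. Fields with adaptation or delays lack the symmetry of $S$ and remain open.

\appendix
\section{From linear to nonlinear stability}\label{sec:app}
Let $\|q\|_*=\|q\|$ in the smooth case, and $\|q\|_*=\|q\|+\operatorname{Lip}q$ in the Heaviside case. There is $\delta_0>0$ such that, for $\|q\|_*\le\delta_0$ and $\|y\|\le\delta_0$,
\begin{align}
\|N(q)-Kq\|&\le C\|q\|\,\|q\|_*,\label{eq:A1}\\
\|N(q+y)-N(q)\|_*&\le C\|y\|.\label{eq:A2}
\end{align}
In the smooth case these follow from Taylor's formula and Young's inequality, since $\omega\in L^1\cap L^2$.

In the Heaviside case, work along the line for a front and along each ray from the origin for a bump. The firing rate can change only near the finitely many points $r_j$ where $U=\theta$. Near $r_j$, the function $U+q$ is monotone with slope at least $|U'(r_j)|/2$ in modulus. Since $U'$ is Lipschitz, $U+q$ crosses $\theta$ at
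\[
r_j-q(r_j)/U'(r_j)+O(\|q\|\,\|q\|_*).
\]
Integrating the bounded Lipschitz kernel between the old and new crossings gives \eqref{eq:A1}. Adding $y$ changes the firing rate only within distance $C\|y\|$ of the new crossings. This is a set of volume at most $C\|y\|$, which gives \eqref{eq:A2}.

Both norms are translation invariant. So the same estimates hold for $N_t$ and $K_t$, uniformly in the protocol.

\begin{proof}[Proof of Proposition~\ref{prop}]
Assume the bound on $\Psi$, and let constants depend on $M_0$. By \eqref{eq:transfer}, $\|\Phi(t,s)\|\le Ce^{-\eta_0(t-s)}$. Split $p=q+y$, where
\[
y(t)=e^{-(t-s)}p(s)+\int_s^te^{-(t-\tau)}b\dd\tau,\qquad q(t)=\int_s^te^{-(t-\tau)}N_\tau(p)\dd\tau .
\]
Put $m=\|p(s)\|+\eta_0^{-1}\sup\|b\|$, so that $\|y\|\le m$. While $p$ is small, \eqref{eq:A2} gives $\|q(t)\|_*\le C\sup_{[s,t]}\|p\|$. Since $\dot q=(K_t-1)q+N_t(q+y)-K_tq$, estimates \eqref{eq:A1} and \eqref{eq:A2} yield
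\[
\|q(t)\|\le C_1\int_s^te^{-\eta_0(t-\tau)}\bigl(\|q\|\,\|q\|_*+\|y\|\bigr)\dd\tau .
\]
Suppose that $m/\eta_0$ is small. As long as $\|q\|\le3C_1m$, we then have $C_1\|q\|_*\le\eta_0/2$. Gronwall's inequality gives
\[
\|q(t)\|\le C_1\int_s^te^{-\eta_0(t-\tau)/2}\|y\|\dd\tau\le2C_1\bigl(e^{-\eta_0(t-s)/2}\|p(s)\|+\eta_0^{-1}\sup\|b\|\bigr).
\]
This is at most $2C_1m$, so by continuity it holds for all $t\ge s$. The stated estimate follows.

Conversely, assume \eqref{eq:stable}. Take $b=0$ and $p(s)=\epsilon q_0$ with $\|q_0\|_*<\infty$. On any fixed time interval and for small $\epsilon$, Picard iteration with \eqref{eq:A2} gives a solution with $\|p\|_*=O(\epsilon)$. By \eqref{eq:A1}, $p(t)=\epsilon\Phi(t,s)q_0+O(\epsilon^2)$. Letting $\epsilon\to0$ gives $\|\Phi(t,s)q_0\|\le Me^{-\eta(t-s)}\|q_0\|$. By approximation this extends to the range of $W$, which consists of continuous functions vanishing at infinity. The second line of \eqref{eq:transfer} now gives the bound on $\Psi$.
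\end{proof}

It remains to prove the Lyapunov instability in Theorem~\ref{thm:front}(a). Let $\lambda=\lambda(v)>0$ and $q_0=W\psi/\|W\psi\|$, with $\psi$ from \eqref{eq:eig}. Then $q_0=\int_0^\infty e^{-(1+\lambda)\tau}(Kq_0)(\cdot+v\tau)\dd\tau$, so $\|q_0\|_*<\infty$. Also $\|\Phi(t,0)q_0\|=e^{\lambda t}$ and $\|\Phi(t,\tau)\|\le Ce^{3\lambda(t-\tau)/2}$, where constants now depend on $v$.

Take $p(0)=\epsilon q_0$ and $b=0$. As long as $\|p(t)\|\le2\epsilon e^{\lambda t}$ and this bound is small, \eqref{eq:A2} gives $\|p(t)\|_*\le C\epsilon e^{\lambda t}$. Then \eqref{eq:A1} gives
\[
\|p(t)-\epsilon\Phi(t,0)q_0\|\le C\epsilon^2e^{2\lambda t}.
\]
These estimates therefore persist until $\epsilon e^{\lambda t}$ reaches a small constant $\delta_1$ independent of $\epsilon$. At that time $\|p(t)\|\ge\delta_1/2$, which proves instability.

\end{document}
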